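\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}

\title[Self-avoiding walks: weak coupling limits]{Self-avoiding walks in dimensions two and three: weak coupling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a random walk on $\Z^d$, $d\in\{2,3\}$, with variance $\sigma^2$ per coordinate, and multiply its weight by $1-\lambda$ at every self-intersection. We determine the free energy as $g=\lambda\sigma^{-d}$ tends to $0$, with an error $o(g^{2/(4-d)})$. Once an explicit counterterm is removed, the rescaled free energy converges to a universal constant, the free energy of the continuous model.

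The result covers the Domb--Joyce model and the strictly self-avoiding walk of large range. It also gives the exact constant in the lower moderate deviations of the number of self-intersections of a planar walk. The proof uses coarse graining, as does the comparison developed for copolymers by Bolthausen and den Hollander and by P\'etr\'elis.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{A discrete model of self-repelling polymer}

Let $d\in\{2,3\}$, and let $|\cdot|$ be the supremum norm. The configurations of the polymer are the paths $\omega$ of a random walk on $\Z^d$. Its step law $D$ vanishes at $0$ and is invariant under permutations and reflections of the coordinates. Put $\sigma^2=\sum_p p_1^2D(p)$. We fix $\kappa\ge1$ and assume that
\begin{equation}\label{D}
D(p)\le\kappa\sigma^{-d}\ind_{\{|p|\le\kappa\sigma\}},\qquad
1-\hat D(\xi)\ge\kappa^{-1}\min(\sigma^2|\xi|^2,1)\quad\text{on }[-\pi,\pi]^d.
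\end{equation}
One value of $\kappa$ covers the simple random walk and all the uniform laws on $\{0<|p|\le R\}$.

For $\lambda\in(0,1]$ the partition function and the free energy are
\[
c_n=E\big[(1-\lambda)^{J_n}\big],\qquad J_n=\sum_{0\le s<t\le n}\ind_{\{\omega_s=\omega_t\}},\qquad f=-\lim_{n\to\infty}\frac1n\log c_n .
\]
Since $c_{n+n'}\le c_nc_{n'}$, the limit exists and $c_n\ge e^{-nf}$. For $\lambda=1$, with $0^0=1$, this is the strictly self-avoiding walk. Set
\[
g=\lambda\sigma^{-d},\qquad m_g=g^{2/(4-d)}.
\]
The repulsion is felt after about $1/m_g$ steps. A \emph{weak coupling sequence} is a sequence of pairs $(D,\lambda)$ that satisfies \eqref{D} and along which $g\to0$.

\subsection{The continuous model}

In the Edwards model a Brownian path is weighted by the exponential of minus its self-intersection local time. This local time is infinite for $d\ge2$, so a cutoff and a counterterm are needed. We use the lattice as the cutoff. Let
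\[
S_m(p)=\sum_{k\ge1}(1+m)^{1-k}D^{*k}(p),
\]
and, with $m=m_g$,
\begin{equation}\label{Theta}
\Theta=\begin{cases}\lambda S_m(0)&\text{if }d=2,\\[2pt]
\lambda S_m(0)-(\frac32-\lambda)\lambda^2S_m(0)^2-\lambda^2\sum_pS_m(p)^3&\text{if }d=3.\end{cases}
\end{equation}

\begin{proposition}\label{prop}
Along every weak coupling sequence, the measure
$m_g\sum_{n\ge0}c_ne^{n\Theta}\delta_{nm_g}$
converges vaguely to a measure $\tilde Z$ on $[0,\infty)$ that depends only on $d$. The limit
\[
\tilde f_d=-\lim_{T\to\infty}\frac1T\log\tilde Z([T,T+1])
\]
exists and is finite.
\end{proposition}

We call $\tilde Z$ the partition function of the continuous model, and $\tilde f_d$ its free energy. The Edwards model has been constructed with other cutoffs by Varadhan \cite{V} for $d=2$, and by Westwater \cite{W} and Bolthausen \cite{B93} for $d=3$. We do not use these constructions, and we do not prove their equivalence with the lattice one. We have no closed formula for $\tilde f_d$.

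\subsection{Discussion of the model and main results}

\subsubsection{Former results about the model}
In dimension one, van der Hofstad, den Hollander and K\"onig \cite{HHK} proved that the weak coupling limit commutes with the infinite volume limit. In high dimensions the critical point is accessible to expansions: see \cite{HS} for $d>4$ and \cite{BBS} for $d=4$.

For $d=2,3$ these expansions do not reach the critical point. Berger, den Hollander and Poisat \cite{BHP} found the leading term of $f$ for the simple random walk. It is of order $\lambda\log(1/\lambda)$ for $d=2$ and of order $\lambda$ for $d=3$. It reflects only the mean of $J_n$ and does not involve the continuous model. For the strictly self-avoiding walk of large range, the bounds in \cite{MS,Pen} give the connective constant to first order, but not its first correction. To our knowledge these are the best results available.

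More is known for polymers whose length is of order $1/m_g$. The planar model converges to the Edwards model \cite{St,BS95}. For $d=3$, convergence of the path measure for the simple random walk is discussed in \cite{B02}, and bounds that are uniform in the cutoff go back to \cite{BFS,BFF}. These results do not determine $f$, for which $n$ must tend to infinity first.

\subsubsection{Main results}
We show that the two limits can be exchanged.

\begin{theorem}\label{main}
Let $d\in\{2,3\}$. Along every weak coupling sequence,
\begin{equation}\label{limit}
\lim\frac{f-\Theta}{m_g}=\tilde f_d .
\end{equation}
Moreover, if $n$ varies in such a way that $nm_g\to\infty$, then
\begin{equation}\label{finite}
\log c_n=-nf+o(nm_g).
\end{equation}
\end{theorem}

The general idea of doing so by coarse graining comes from the weak coupling limit of copolymers. There it was introduced by Bolthausen and den Hollander \cite{BdH} and developed by P\'etr\'elis \cite{P}; see also \cite{CG,CTT}. One works with blocks on the time scale of the continuous model. In our proof the Hamiltonian is changed in several steps, and the errors are absorbed, through an exponential moment, into a factor $1+\rho$. The result is an inequality between infinite volume free energies. Our Theorem \ref{tech} resembles the technical theorem of \cite{P}; the factor $1+\rho$ comes from the entropy bound \eqref{entropy} here and from H\"older's inequality there.

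Three difficulties are specific to the present model. There is no renewal structure, because all blocks interact; we separate them by fast random connectors. For $\lambda=1$ the Hamiltonian is infinite; we replace it by a smooth one before estimating it. Finally, for $d=3$ the convergence of a single block already needs a proof; we obtain it from a contraction that is uniform over all repulsive external potentials.

\subsection{Two particular cases}

\subsubsection{The Domb--Joyce model}
Here $D$ is fixed and $\lambda\to0$. Let $\gamma_E$ be Euler's constant.

\begin{corollary}\label{corDJ}
{\rm(a)} For the simple random walk there is a constant $a$ such that
\begin{align*}
f&=\frac{\lambda}{\pi}\log\frac4\lambda+(2\tilde f_2-1)\lambda+o(\lambda)&&(d=2),\\
f&=S_0(0)\lambda-\frac{27}{2\pi^2}\lambda^2\log\frac1\lambda+a\lambda^2+o(\lambda^2)&&(d=3).
\end{align*}
{\rm(b)} Let $d=2$ and let $D$ satisfy \eqref{D}. If $t_n\to\infty$ and $t_n=o(n)$, then for all $y\in\R$
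\[
\lim_{n\to\infty}\frac1{t_n}\log P\Big(EJ_n-J_n\ge\frac{n(\log t_n+y)}{2\pi\sigma^2}\Big)=-\frac1{2\pi}e^{\,y-\gamma_E+2\pi\tilde f_2}.
\]
\end{corollary}

Bass, Chen and Rosen \cite{BCR} obtained the rate in (b) up to multiplicative constants, for a wider class of walks.

\subsubsection{The self-avoiding walk of large range}
Join two sites of $\Z^d$ when $0<|p-q|\le R$. This graph has degree $V=(2R+1)^d-1$. Its connective constant is $\mu^{\rm sa}(R)=Ve^{-f}$, where $\lambda=1$ and $D$ is uniform on the neighbors of $0$.

\begin{corollary}\label{corSAW}
There are constants $a',a''$ such that, as $R\to\infty$,
\begin{align*}
\mu^{\rm sa}(R)&=V-\frac{12}{\pi}\log R+a'+o(1)&&(d=2),\\
\mu^{\rm sa}(R)&=V-V\sum_{k\ge2}D^{*k}(0)+\frac{864}{\pi^2}\frac{\log V}{V}+\frac{a''+o(1)}{V}&&(d=3).
\end{align*}
\end{corollary}

\subsection{Organization of the paper}
Section \ref{sec2} gives estimates on short polymers and states Theorem \ref{tech}. In Section \ref{sec3} we deduce Proposition \ref{prop} and Theorem \ref{main} from it, and then prove it in six steps. The corollaries are computed in the appendix. Unless stated otherwise, $C$ and $c$ depend only on $d$ and $\kappa$.

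\section{Preparation}\label{sec2}

\subsection{Lines and the lace expansion}

For $z>0$ and $w:\Z^d\to[0,1]$, put
\[
G_z^w(p,q)=\sum_{n\ge0}E_p\Big[(1-\lambda)^{J_n}\prod_{s=0}^nzw(\omega_s);\ \omega_n=q\Big],\qquad B_z^w=D+DG_z^wD .
\]
We omit $w$ when $w\equiv1$, and then regard the kernels as functions of $q-p$. The sum $\chi(z)=\sum_pG_z(p)$ increases from $0$ to $\infty$ on $(0,e^f)$. Define $z(m)$ by $\chi(z(m))=1/m$.

A \emph{line} is a walk with at least one step. Its weight has a factor $D$ for each step, $zw$ for each interior vertex, and $1-\lambda$ for each coinciding pair of interior vertices. Thus $B^w_z(p,q)$ is the total weight of the lines from $p$ to $q$. By repulsion, those with a marked interior vertex at $p'$ have total weight at most $zB_z(p'-p)B_z(q-p')$, and similarly with several marks. We call \emph{cutting} the use of this bound together with $1-\prod(1-a_i)\le\sum a_i$.

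The lace expansion \cite{BSp}, \cite[Section 5.2]{MS} is an identity for each fixed walk, so it is unaffected by $w$. Whenever the sums converge absolutely, it gives
\begin{equation}\label{lace}
G^w=zw\,(I+DG^w+\Pi^wG^w),\qquad \Pi^w=\sum_{k\ge1}(-1)^k\Pi^w_k .
\end{equation}
The first term is $\Pi_1^w(p,q)=\lambda\ind_{\{p=q\}}B^{ww_p}(p,p)$, where $w_p$ equals $(1-\lambda)^2$ at $p$ and $1$ elsewhere.

For $k\ge2$, $\Pi^w_k(p_1,p_k)$ is a sum over $p_2,\dots,p_{k-1}$ and over $2k-1$ successive lines, whose junctions are
\[
p_1,\,p_2,\,p_1,\,p_3,\,p_2,\,\dots,\,p_k,\,p_{k-1},\,p_k .
\]
Each of the $k-2$ lines from $p_i$ to $p_{i+2}$ may also \emph{collapse} to a walk of length zero. The summand is the product of $\lambda^k$, the weights of the lines, a factor $zw$ for each intermediate junction, and a factor $1-\lambda$ for the coincidence of certain further pairs of vertices. Whether a pair counts depends only on the lines or junctions to which its two vertices belong. For $k=2$ the three lines all repel each other.

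\subsection{Technical lemmas}

\begin{lemma}\label{diagram}
Let $k\ge2$, and attach a function $h_e\ge0$ to each of the $2k-1$ lines above. If $q_e\in[2,\infty]$ and $\sum_e1/q_e=k-1$, then the integral of $\prod_eh_e$ over $p_2,\dots,p_k$ is at most $\prod_e\|h_e\|_{q_e}$. This holds on $\R^d$, and on a lattice with any multiple of the counting measure.
\end{lemma}

\begin{proof}
Suppose first that one exponent is $\infty$ and the others are $2$. For each $i<k$, exactly three lines join $\{p_1,\dots,p_i\}$ to $\{p_{i+1},\dots,p_k\}$. Choose $i$ so that the distinguished line is among them. Integrate over the relative translation of the two groups, with exponents $(\infty,2,2)$.

In the first group, every point except $p_1$ is joined to lower indices by exactly two lines. So we can integrate out $p_i,\dots,p_2$ by the Cauchy--Schwarz inequality. The second group is treated symmetrically.

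In general the numbers $\alpha_e=1-2/q_e$ add up to $1$. Apply H\"older's inequality to
$\prod_eh_e=\prod_{e'}\big(\prod_{e\ne e'}h_e^{q_e/2}\big)^{\alpha_{e'}}$.
\end{proof}

We next collect estimates on the free walk. For odd $k$ we have $\int\hat D^k\ge0$, hence $\int|\hat D|^k\le2\int(\hat D_+)^k$. With \eqref{D} this gives $\sup D^{*k}\le C\sigma^{-d}k^{-d/2}$. Splitting the walk in two halves and using Hoeffding's inequality, we get
\begin{equation}\label{gauss}
D^{*k}(p)\le C\sigma^{-d}k^{-d/2}e^{-c|p|^2/(\sigma^2k)}.
\end{equation}
For $0<m\le1$ and a small constant $c_0>0$, set
\begin{gather*}
\ell_m=\frac{\sigma}{\sqrt m},\qquad u_m=\frac1{m\ell_m^d},\qquad \tau_m=\frac{\lambda u_m}m=gm^{d/2-2},\\
H_m(x)=\big(1+(|x|+\sqrt m)^{-d/3}\big)e^{-c_0|x|},\qquad A_m(\xi)=1+\frac{1-\hat D(\xi)}m .
\end{gather*}
Summing \eqref{gauss} gives
\begin{equation}\label{Sbound}
S_m(p)\le Cu_mH_m(p/\ell_m)\,e^{-c_0|p|/\ell_m}.
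\end{equation}
For $\alpha>3/2$ and $K\ge0$, splitting at $\sigma|\xi|=1$ and using Parseval's identity gives
\begin{equation}\label{fourier}
\ell_m^d\int_{\ell_m|\xi|\ge K}|\hat D|^2A_m^{-\alpha}\,d\xi\le C_\alpha\big((1+K)^{d-2\alpha}+m^{\alpha-d/2}\big).
\end{equation}

The next lemma is proved by a continuity argument of the kind used in \cite{BFS}.

\begin{lemma}\label{apriori}
There is $\tau_0>0$ such that, if $m\le\tau_0$, $\tau_m\le\tau_0$ and $z=z(m)$, then
\begin{gather}
|B_z-S_m|(p)\le u_me^{-c_0|p|/\ell_m},\qquad |\hat B_z|\le\frac{C|\hat D|}{mA_m},\qquad |z-1|\le C\sqrt m,\label{ap1}\\
\sum_pe^{c_0|p|/\ell_m}\Pi_k(p)\le m\,C^k\tau_m^{1+k/2}\qquad(k\ge3).\label{ap2}
\end{gather}
\end{lemma}

\begin{proof}
We drop the index $m$ from $\ell,u,\tau,A$. Norms refer to the measure $\ell^{-d}\sum_p$. A subscript $h$ denotes multiplication by $e^{h\cdot p}$, where $h$ is one of the vectors $\pm(c_0/\ell)e_i$.

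Let $z_*$ be the radius of convergence of $\sum_pG_{z,h}(p)$. By submultiplicativity this sum diverges as $z\uparrow z_*$. The function
\[
\psi(z)=u^{-1}\max_{q\in\{2,\infty\}}\big\|e^{c_0|\cdot|/\ell}(B_z-S_m)_+\big\|_q
\]
is continuous on $[0,z_*)$ and vanishes at $0$. Suppose that $0<z<z_*$, $z\le z(m)$, $z\le2$ and $\psi(z)\le1$. We shall improve the last two bounds.

By \eqref{Sbound}, $e^{c_0|\cdot|/\ell}B_z/u$ is bounded in $L^q$ for $2\le q\le8/3$. A collapsed line has $\|\ind_{\{0\}}/u\|_2^2=\lambda/\tau\le1/\tau$. Use Lemma \ref{diagram} with exponent $2$ on the $k-2$ lines that may collapse, and $2(k+1)/k$ on the others. Since $\lambda^ku^{2k-1}\ell^{d(k-1)}=m\tau^k$, this gives \eqref{ap2}.

We also have $\Pi_2\le4\lambda^2B_z^3$, while $\Pi_1$ is supported at the origin. Hence
\begin{equation}\label{Pidiff}
|\hat\Pi_h(\xi)-\hat\Pi(0)|\le C\tau^2m\log\big(2+\min(\ell|\xi|,m^{-1/2})\big)\le C\tau^2mA(\xi)^{1/8},
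\end{equation}
and $|\hat\Pi(0)|\le C\sqrt m$.

Let $m'=1/\chi(z)\ge m$. By \eqref{lace},
\begin{equation}\label{zeq}
1/z=1+m'+\hat\Pi(0),\qquad 1/\hat G_h=1+m'-\hat D_h+\hat\Pi(0)-\hat\Pi_h .
\end{equation}
The first identity gives $z\le3/2$. For $c_0$ small we have $\operatorname{Re}\hat D_h\le\hat D+m/2$. So, for $\tau_0$ small, the second gives $|\hat G_h|\le4/(mA)$.

Since $\hat S_{m'}=\hat D+\hat D^2/(1+m'-\hat D)$, the Fourier transform of $(B_z-S_{m'})_h$ is bounded by
\[
C\tau^2m^{-1}|\hat D_h|^2A^{-15/8}.
\]
The bound \eqref{fourier} holds for $D_h$ as well. Therefore $\|(B_z-S_{m'})_h\|_q\le C\tau^2u$ for $q=2,\infty$. As $S_{m'}\le S_m$, we get $\psi(z)\le1/2$.

By continuity, these bounds hold for all $z<z_*$ with $z\le z(m)$. They keep $\hat G_h(0)$ bounded, so $z(m)<z_*$. Taking $z=z(m)$, and also $h=0$, finishes the proof.
\end{proof}

\subsection{Rescaling and excess free energy}

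Fix $\tau\in(0,\tau_0]$, small in terms of $d$ and $\kappa$. Along a weak coupling sequence, indexed by $j$, define the real number $N$ by $\tau_{1/N}=\tau$. Write
\[
\ell=\ell_{1/N},\qquad u=u_{1/N},\qquad H=H_{1/N},\qquad z=z(1/N),\qquad B=B_z .
\]
Then $N\to\infty$, $u\ell^d=N$ and $\lambda u=\tau/N$. The \emph{excess free energy} is
\[
\Psi_j=N(f-\log z)>0 .
\]

We usually omit the index $j$. A point of $\R^d$ is identified with the nearest point of $\Z^d/\ell$, and $\int dx$ stands for $\ell^{-d}\sum$. For $M\ge1$ let $b_M(x)=B_{z(M/N)}(\ell x)/u$, and let $b=b_1$. Lemma \ref{apriori} gives $b_M(x)\le CM^{d/2-1}H_{M/N}(\sqrt Mx)$ for large $j$. Consequently
\begin{gather}
b\le CH,\qquad \lambda\sup B\le CN^{-1/2},\qquad\|H\|_3^3\le C\log N,\label{b1}\\
\|b_M\|_2\le CM^{-1/4},\qquad M\,(b*b_M)(x)\le C(|x|+M^{-1/2})^{-d/3}e^{-c|x|}.\label{b2}
\end{gather}
As a step function, $H$ is at most $CH_0$, and $H_0\in L^q(\R^d)$ for all $q<3$.

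For a line $\gamma$, let $\mu_\gamma$ be the measure that puts mass $1/N$ at each of its rescaled interior vertices. Let $\nu_{x,y}$ be $1/u$ times the weight, at fugacity $z$, on the lines from $x$ to $y$. Put $\nu=\int\nu_{0,y}\,dy$. Define $\nu^M\le\nu$ in the same way at fugacity $z(M/N)$; its mass is $1/M+1/N$. The image of $\nu$ under the total mass $|\mu_\gamma|$ is
\[
Z_j=\frac1N\delta_0+\frac1N\sum_{n\ge1}z^nc_{n-1}\,\delta_{n/N}.
\]

\begin{lemma}\label{short}
{\rm(a)} Let $1/N\le m\le\tau_0$, $\Delta=z-z(m)$ and $B'=B_{z(m)}$. Then $\Delta\le4m$. For every $w$, the following inequality holds entrywise, products being products of kernels:
\[
|B^w-\Delta B^wB'|\le B'+C\Delta\big[\zeta\,BB'+(B+BB')(1-w)B'\big].
\]
Here $\zeta=\lambda\sup B+\lambda\sum_pB(p)B'(p)$.

{\rm(b)} In rescaled units, $\int(\diam\gamma)^4\ind_{\{|\mu_\gamma|\le t\}}\,d\nu^M\le Ct/M^2$ for $t\ge1/M$ and large $j$.
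\end{lemma}

\begin{proof}
(a) Write $z=z(m)+\Delta$ at each interior vertex and expand. The term without $\Delta$ is at most $B'$. In the other terms, split the line at the last vertex that carries $\Delta$.

We obtain $\Delta B^wB'$ if we drop the repulsion of this vertex, the repulsion between the two parts, and the factors $w$ from this vertex on. Cutting bounds the three errors as stated. Now take $w\equiv1$ and sum over the endpoint. Since $\zeta\le C\tau+o(1)$ and $\sum B'\ge1/m$, we get $\Delta\le4m$.

(b) Under $\nu^M$ normalized, and in lattice units, we claim that
\[
E\sum_{0<s'-s\le k}|\omega_{s'}-\omega_s|^4\le C(N/M)\sigma^4k^3\qquad(k\ge1).
\]
Cut at $s$ and $s'$. If $1/\tau_0\le k\le N/M$, then by (a) we may lower the fugacity of the middle part to $z(1/k)$ at the cost of a constant, and apply Lemma \ref{apriori}. For larger $k$ apply that lemma directly. For smaller $k$ use the finite range of $D$.

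By the Garsia--Rodemich--Rumsey inequality \cite{GRR}, a path with at most $n$ steps satisfies
\[
\diam^4\le Cn^{1/2}\sum_{s<s'}|\omega_{s'}-\omega_s|^4(s'-s)^{-5/2}.
\]
Summing the claim over dyadic $k$ gives (b).
\end{proof}

\subsection{Technical theorem}

\begin{theorem}\label{tech}
There are a probability measure $Z$ on $(0,\infty)$ and a constant $c_*$, depending only on $d$ and $\tau$, such that the following holds along every weak coupling sequence.
\begin{itemize}
\item[(i)] $Z_j\to Z$ weakly.
\item[(ii)] $N(\log z-\Theta)\to c_*$.
\item[(iii)] For every $\rho>0$ there is $C_\rho$ such that, for all $T>0$,
\begin{align}
\liminf_j\Psi_j&\ge\frac1{T+1}\log\frac1{Z([T,T+1])},\label{low}\\
\limsup_j\Psi_j&\le\frac{1+\rho}T\log\frac1{Z((T,T+1))}+C_\rho\frac{(1+T)^{2/3}}T.\label{up}
\end{align}
\end{itemize}
\end{theorem}

\section{Proof of theorems and propositions}\label{sec3}

\subsection{Proof of Proposition \ref{prop} and Theorem \ref{main}}

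Assume Theorem \ref{tech}, and let
\[
\tilde\Psi=\liminf_{T\to\infty}\frac1T\log\frac1{Z((T,T+1))}.
\]
A closed unit interval is covered by two open ones, so \eqref{low} gives $\liminf\Psi_j\ge\tilde\Psi$. Letting $T\to\infty$ and then $\rho\to0$ in \eqref{up} gives $\limsup\Psi_j\le\tilde\Psi$. The limit is finite, because $Z((T,T+1))>0$ for some $T>0$. Using \eqref{low} again, we get
\begin{equation}\label{rate}
Z([T,T+1])=e^{-\tilde\Psi T+o(T)}.
\end{equation}

Put $\theta=Nm_g=\tau^{2/(4-d)}$. By (i) and (ii), the measures in Proposition \ref{prop} converge to the image of $\theta e^{-c_*t}Z(dt)$ under $t\mapsto\theta t$. By \eqref{rate}, $\tilde f_d=(c_*+\tilde\Psi)/\theta$. This is also the limit of $(f-\Theta)/m_g$.

The converging quantities do not involve $\tau$, and any two sequences satisfy \eqref{D} with a common $\kappa$. So the limits depend only on $d$.

To prove \eqref{finite}, let $a_n=c_ne^{nf}$. This sequence is submultiplicative and at least $1$. Fix $\rho>0$ and a large $T$. By \eqref{rate}, for large $j$, nine tenths of the integers in $[TN,(T+2)N]$ satisfy $a_n\le e^{\rho T}$. Every integer in $[(2T+1)N,(2T+3)N]$ is a sum of two of them. If $n/N$ is large, then $n$ is a sum of integers of the latter interval. Hence $0\le\log a_n\le\rho n/N$. \qed

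\subsection{Scheme of the proof of Theorem \ref{tech}}

The inequality $c_n\ge e^{-nf}$ gives $Z_j([T,T+1])\ge(1-o(1))e^{-(T+1)\Psi_j}$. So \eqref{low} follows from (i).

Steps 1 and 2 replace the repulsion between finitely many lines by a smooth Hamiltonian. Step 3 proves (i), and Step 4 proves (ii). Steps 5 and 6 contain the coarse graining and prove \eqref{up}.

A \emph{potential} is a bounded continuous function $W\ge0$ on $\R^d$. We associate with it $w(p)=e^{-W(p/\ell)/N}$, and we put
\[
b^W(x,y)=u^{-1}B^w(\ell x,\ell y)=\int e^{-\mu_\gamma(W)}\,\nu_{x,y}(d\gamma).
\]
By cutting,
\begin{equation}\label{contW}
|b^W-b^{W'}|(x,y)\le C\int H(x-x')\,|W-W'|(x')\,H(x'-y)\,dx' .
\end{equation}

An \emph{interaction} is an even function $v:\Z^d\to[0,1]$ with $\sum v\le2\lambda$. Let $K_v(\gamma,\gamma')=\prod(1-v(p-p'))$, where $p$ and $p'$ run over the interior vertices of $\gamma$ and $\gamma'$. The true interaction is $v_0=\lambda\ind_{\{0\}}$. Given a potential and interactions $v_{il}$, the weight of $r$ lines is
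\[
F=\int\prod_{i<l}K_{v_{il}}(\gamma_i,\gamma_l)\prod_{i=1}^re^{-\mu_{\gamma_i}(W)}\nu_{x_i,y_i}(d\gamma_i).
\]

The endpoints are \emph{admissible} if $x_i\ne y_i$ for every $i$. For such endpoints, letting the lines also interact with a bounded number of given vertices changes $F$ by $o(1)$, locally uniformly. This follows from cutting and \eqref{b1}. It allows us to ignore junctions.

Equicontinuity is always meant asymptotically as $j\to\infty$. In Steps 1 and 2, constants may depend on $r$, on $W$, and on a compact set of admissible endpoints.

\subsection{Step 1: regularity in the endpoints}

We show that $F$ is equicontinuous on compact sets of admissible endpoints, uniformly in the interactions. By symmetry it is enough to vary $y_1$.

Freeze the other lines. They define a function $w$, to which we apply Lemma \ref{short}(a) with $m=M/N$. Then integrate over the frozen lines. By cutting, $N(1-w)$ becomes a function $\bar h\le C+h'$ with $\|h'\|_2\le C$. Indeed, $h'$ is a sum of averaged translates of the functions $CH(x_l-\cdot)H(\cdot-y_l)$.

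Put $k_M=b+M\,b*b_M$, and let $F(y)$ be $F$ with $y_1=y$. We obtain
\begin{multline*}
\Big|F(y_1)-N\Delta\int F(y)\,b_M(y-y_1)\,dy\Big|\le Cb_M(x_1-y_1)+CM^{-1/4}+o(1)\\
+C\int k_M(x_1-x)\,\bar h(x)\,b_M(x-y_1)\,dx .
\end{multline*}
By \eqref{b2}, $k_M$ is bounded in $L^1\cap L^2$, and it is bounded outside any neighborhood of $0$. Split the last integral at $|x-y_1|=|x_1-y_1|/2$. The inner part is $O(M^{-1/4})$. In the outer part $b_M$ is uniformly small. So the right side tends to $0$ when $j\to\infty$ and then $M\to\infty$.

For fixed $M$, the integral on the left is equicontinuous in $y_1$. Indeed $N\Delta\le4M$ and $\|F(\cdot)\|_2\le C$, while the translates of $b_M$ are equicontinuous in $L^2$ by \eqref{ap1} and \eqref{fourier}.

\subsection{Step 2: a smooth Hamiltonian}

Let $\varphi_\eps$ be a smooth even probability density supported in $\{|x|\le\eps\}$. Put $v_\eps(p)=1-\exp(-\tau N^{-2}\varphi_\eps(p/\ell))$. Then $\sum v_\eps=(1+o(1))\lambda$, and
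\begin{equation}\label{soft}
K_{v_\eps}(\gamma,\gamma')=\exp\Big(-\tau\iint\varphi_\eps(x-x')\,\mu_\gamma(dx)\mu_{\gamma'}(dx')\Big).
\end{equation}
Call a quantity \emph{negligible} if $\lim_{\eps\to0}\limsup_j|\cdot|=0$.

\begin{lemma}\label{smooth}
Fix admissible endpoints. Replacing $v_{il}=v_0$ by $v_\eps$, for any set of pairs, changes $F$ by a negligible quantity. This remains true if a factor $\prod_ih_i(\gamma_i)$ is inserted in $F$, uniformly over all functions with $|h_i|\le1$.
\end{lemma}

\begin{proof}
First take $h_i=1$, and interpolate linearly between $v_0$ and $v_\eps$ for one pair $(i,l)$. The derivative of $F$ is
\[
-\tau\int dx\sum_{p'}\lambda^{-1}(v_\eps-v_0)(\ell x-p')\,F^*(x,p'/\ell).
\]
Here $u^2F^*(x,x')$ is the weight with a marked vertex at $x$ on $\gamma_i$ and one at $x'$ on $\gamma_l$, the factor of the marked pair being omitted. The signed measure $\lambda^{-1}(v_\eps-v_0)$ has bounded variation, mass $o(1)$ and range $\eps\ell$. By cutting,
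\[
F^*(x,x')\le CH(x_i-x)H(x-y_i)\,H(x_l-x')H(x'-y_l).
\]
This is a product of a function of $x$ and a function of $x'$, both dominated in $L^2$. So the region where $x$ is large, or close to one of the four endpoints, contributes little, uniformly in small $\eps$. Elsewhere $F^*$ is, up to $o(1)$, a weight of $r+2$ lines with admissible endpoints. By Step 1 the derivative is negligible.

For the second statement we use the four-cycle argument from the theory of quasi-random graphs \cite{CGW}. Let $Q=K_{v_0}-K_{v_\eps}$. Two applications of the Cauchy--Schwarz inequality give, for $|h|,|h'|\le1$,
\begin{multline*}
\Big|\iint h(\gamma)h'(\gamma')Q(\gamma,\gamma')\Big|^4\\
\le C\int Q(\gamma_1,\gamma_1')Q(\gamma_1,\gamma_2')Q(\gamma_2,\gamma_1')Q(\gamma_2,\gamma_2').
\end{multline*}
Unprimed lines are integrated against $\nu_{x_i,y_i}$, and primed lines against $\nu_{x_l,y_l}$. The right side is an alternating sum of sixteen weights of four lines, so it is negligible by the first part.

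When all lines but $\gamma_i$ and $\gamma_l$ are frozen, the remaining factors of $F$ have the form $h(\gamma_i)h'(\gamma_l)$. We can thus replace the interactions one pair at a time.
\end{proof}

The smooth Hamiltonian makes sense for lines drawn on different lattices. This lets us compare two models.

\begin{lemma}\label{compare}
Suppose that along two weak coupling sequences $b^W$ converges off the diagonal, for every potential $W$. Suppose that the two limits differ by at most $\delta$, for all $W$ and all $x\ne y$. If each $v_{il}$ is $v_0$ or $0$, then for admissible endpoints the corresponding weights satisfy
\[
\limsup_j|F_j-F_j'|\le\delta\sum_{i=1}^r\prod_{l\ne i}CH_0(x_l-y_l),
\]
where $C$ depends only on $d$ and $\kappa$.
\end{lemma}

\begin{proof}
By Lemma \ref{smooth} we may use \eqref{soft} with a fixed $\eps$. Transfer the lines from one model to the other, one at a time. Given the other lines, line $i$ has total weight $b^{W'}(x_i,y_i)$, where $W'$ is $W$ plus a sum of terms $\tau\varphi_\eps*\mu_{\gamma_l}$.

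When all masses $|\mu_{\gamma_l}|$ are at most $t$, these potentials are bounded and equicontinuous. By \eqref{contW} the convergence is uniform over them. The other configurations have weight $O(1/t)$, by cutting.
\end{proof}

Applying the lemma to two subsequences of one sequence, with $\delta=0$, shows that $F_j$ converges whenever all the $b^W$ do.

\subsection{Step 3: convergence of one block}

Let $s_j(x)=S_{1/N}(\ell x)/u$ and $e^W=b^W-s_j$. By \eqref{ap1} and \eqref{contW}, $|e^W|\le C(1+\|W\|_\infty)$. If $U$ is the sum of a multiplication operator $a$ and an integral kernel $k$, put
\[
\|U\|_*=\sup|a|+\int\sup_x|k(x,x+y)|\,dy .
\]
This bounds the norm of $U$ on $L^2$.

\subsubsection*{The renormalized equation}
By \eqref{lace} and \eqref{zeq}, $(1+1/N-D-\mathcal V/N)G^w=I$, where
\[
\mathcal V=N\big(\Pi^w-\hat\Pi(0)-(w^{-1}-1)/z\big).
\]
The operator $\mathcal V$ is symmetric, because $G^w$ is. Let $a^W=G^wD/u$, in rescaled variables. Then $a^W=b^W+o(1)H$ by cutting, and
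\begin{equation}\label{dyson}
e^W=(1+1/N)^{-1}\,s_j\,\mathcal V\,a^W .
\end{equation}
We examine the terms of $\mathcal V$.

For $k=1$, cut a loop at a vertex killed by $w$ and at a visit to its base point. This gives $N(\Pi_1^w-\Pi_1)=\tau(e^W(x,x)-e^0(0,0))+o(1)$, uniformly in $x$.

For $k\ge2$, let $\pi_k^W=N\ell^d\Pi_k^w$ be the rescaled kernel. Let $F_3^W(x,y)$ be the weight of three mutually repelling lines from $x$ to $y$. Off the diagonal, the junctions contribute $O(N^{-1/2})H^3$ to $\pi_2^W$. On the diagonal they contribute a further $O(g)$ in the norm $\|\cdot\|_*$. So $\|\pi_2^W-\tau^2F_3^W\|_*\to0$ by \eqref{b1}. By cutting,
\begin{equation}\label{F3}
0\le (b^W)^3-F_3^W\le CH_0\cdot(H_0^2*H_0^2),
\end{equation}
where powers are pointwise. The right side is integrable and does not depend on $W$. As $e^W$ is bounded, $F_3^W-s_j^3$ has an integrable majorant.

For $k\ge3$, \eqref{ap2} gives uniform summability in $k$. For fixed $k$, the terms with a collapsed line tend to $0$ in $\|\cdot\|_*$. To see this, split $H_0$ into a bounded function of compact support and a remainder that is small in $L^2\cap L^{8/3}$. Lemma \ref{diagram} controls the terms containing a remainder. In the other terms, each collapsed line gives a factor $\|\ind_{\{0\}}/u\|_1=1/N$. Without collapsed lines, and at distinct junctions, the integrand of $\pi_k^W$ is $\tau^k(F+o(1))$ for a weight $F$ of $2k-1$ lines. It has an integrable majorant by Lemma \ref{diagram}.

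Define $\mathcal S_jh=\tau^2\big(s_j^3*h-h\int s_j^3\big)$ and
\begin{gather*}
\mathcal R^W=-\tau e^W(x,x)+\tau^2(F_3^W-s_j^3)+\sum_{k\ge3}(-1)^k\pi^W_k,\\
r_j=\mathcal R^01,\qquad U^W=\mathcal R^W-r_j-W.
\end{gather*}
The first term of $\mathcal R^W$ acts by multiplication, and $r_j$ is a constant. We have shown that
\begin{equation}\label{Vdec}
\|\mathcal V-\mathcal S_j-U^W\|_*\to0,\qquad \limsup_j\|U^W\|_*<\infty .
\end{equation}

\subsubsection*{Compactness}
As in \eqref{Pidiff}, the rescaled Fourier transforms of $s_j$ and $\mathcal S_js_j$ are bounded by $C|\hat D|A_{1/N}^{-7/8}$. By \eqref{fourier}, the translates of these two functions are bounded and equicontinuous in $L^2$. By \eqref{dyson}, \eqref{Vdec} and symmetry, $e^W$ is equicontinuous on $\R^d\times\R^d$, diagonal included. Using \eqref{contW}, we can extract a subsequence along which $e^W$ converges locally uniformly for every potential $W$.

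The Fourier transform of $s_j$ converges to that of $s$, the kernel of $(1-\frac12\nabla^2)^{-1}$. By Step 1, $s_j=b-e^0$ is equicontinuous away from $0$, so $s_j\to s$ there. Hence $b^W$ converges off the diagonal, and all weights $F$ converge by Lemma \ref{compare}.

We can now pass to the limit in \eqref{dyson}, using dominated convergence and the weak $L^2$ convergence of $\mathcal S_js_j$. Keeping the same letters for the limits, we obtain
\begin{equation}\label{limeq}
(\mathcal L-U^W)\,b^W=I\quad\text{on }L^2(\R^d).
\end{equation}
Here $U^W$ is bounded and symmetric, and $\mathcal L$ is the Fourier multiplier
\[
1+\tfrac12\,\xi\cdot\xi+\tau^2\int(1-\cos\xi\cdot x)\,s(x)^3\,dx ,
\]
which does not depend on the sequence.

\subsubsection*{Uniqueness}
Take two such limits, from the same sequence or from different ones, and mark the second with a prime. By \eqref{limeq}, $b^W$ and $b'^W$ map $L^2$ into the domain of $\mathcal L$, and
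\[
b^W-b'^W=b^W(U^W-U'^W)\,b'^W .
\]
Let $\delta(W)=\sup|e^W-e'^W|$, which is finite. Since $H_0\in L^2$,
\begin{equation}\label{contr}
\delta(W)\le C\|\mathcal R^W-\mathcal R'^W\|_*+C\|\mathcal R^0-\mathcal R'^0\|_* .
\end{equation}
The constant depends neither on $W$ nor on $\tau$.

By \eqref{F3} and \eqref{ap2}, $\|\mathcal R^W-\mathcal R'^W\|_*\le C\tau\delta(W)+C$. As $\tau$ is small, it follows that $\delta^*=\sup_W\delta(W)$ is finite. Now apply Lemma \ref{compare}, followed by Lemma \ref{diagram} with one infinite exponent:
\[
\|\mathcal R^W-\mathcal R'^W\|_*\le\delta^*\sum_{k\ge1}(2k-1)(C\tau)^k\le C\tau\delta^* .
\]
By \eqref{contr}, $\delta^*\le C\tau\delta^*$, so $\delta^*=0$. Thus $b^W$ and $r_j$ converge along the whole sequence, and their limits do not depend on it.

For constant $W$, $\int b^W(0,y)\,dy$ is the Laplace transform of $Z_j$ at $W$. Its limit is continuous at $W=0$ by \eqref{contW}. So $Z_j$ converges weakly to a probability measure $Z$. By Lemma \ref{short}(a), the transform of $Z$ at $5M$ is at most $1/M$. Hence $Z(\{0\})=0$, and (i) is proved.

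\subsection{Step 4: the counterterm}

Write $S=S_{1/N}$. To compute $B(0)-B^{w_0}(0,0)$, split a loop at the first visit to $0$ at which it is killed by $w_0$. This gives $\lambda(2-\lambda)z$ times a sum over two loops. Dropping their remaining interactions costs at most
\[
C\lambda^2\Big(B(0)^3+\sum_pB(p)^4\Big)=o(u),
\]
by \eqref{b1}. Moreover $\lambda B(0)^2=O(u)$ and $B(0)=S(0)+ue^0(0,0)$. Therefore
\[
\Pi_1(0)=\lambda S(0)-\lambda^2(2-\lambda)S(0)^2+\frac{\tau e^0(0,0)+o(1)}N .
\]
Since $\tau^2\int s_j^3=N\lambda^2\sum S^3$, the definition of $r_j$ gives
\[
\hat\Pi(0)=-\lambda S(0)+\lambda^2(2-\lambda)S(0)^2+\lambda^2\sum_pS(p)^3+\frac{r_j+o(1)}N .
\]
The first term is $O(N^{-1/2})$, and the others are $O(N^{-1}\log N)$. Expanding the logarithm in \eqref{zeq}, we find
\[
\log z=\lambda S(0)-(\tfrac32-\lambda)\lambda^2S(0)^2-\lambda^2\sum_pS(p)^3-\frac{1+r_j+o(1)}N .
\]

It remains to replace $1/N$ by $m_g=\theta/N$. We have
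\begin{equation}\label{res}
\hat S_m-\hat S_{m'}=\frac{(m'-m)\hat D^2}{(1+m-\hat D)(1+m'-\hat D)} .
\end{equation}
By \eqref{fourier}, $(S_{m_g}-S)(\ell x)/u$ converges uniformly to a bounded function that does not depend on the sequence. So the replacement changes $N\lambda S(0)$ and $N\lambda^2\sum S^3$ by universal constants plus $o(1)$. It changes $N\lambda^2S(0)^2$ by $o(1)$. This proves (ii) for $d=3$.

For $d=2$, \eqref{gauss} shows that $s_j$ has only a logarithmic singularity. Thus $N\lambda^2S(0)^2\to0$ and $N\lambda^2\sum S^3\to\tau^2\int s^3$, and (ii) follows.

\subsection{Step 5: coarse graining}

Fix $T>0$ with $Z_T:=Z((T,T+1))>0$, and a large $M$. We build a chain out of blocks of length about $TN$, and we bound its smooth energy. All distances are rescaled, and $X$ denotes the displacement of a line.

\subsubsection*{Short lines and blocks}
Let $E_M^\pm$ be the set of lines with
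\[
|\mu_\gamma|\le\frac1{\eta M},\qquad\diam\gamma\le\frac1{\eta\sqrt M},\qquad X_1\ge\frac\eta{\sqrt M},\qquad\pm X_2\ge\frac\eta{\sqrt M}.
\]
We can fix $\eta=\eta(d,\kappa)$ so that $\nu^M(E^\pm_M)\ge1/(8M)$ for every $M\ge1$ and large $j$. This follows from cutting, Lemma \ref{short}(b), the pointwise bound on $b_M$, and symmetry.

A \emph{short line} of sign $\pm$ has law $\nu^M(\cdot\mid E_M^\pm)$. By cutting, the mean of its measure $\mu_\gamma$, seen from either endpoint, has density at most $Cb_M$.

By (i) and Lemma \ref{short}(b), there is $\Lambda$ such that the set
\[
E=\{T<|\mu_\gamma|<T+1,\ \diam\gamma\le\Lambda,\ X_1\ge0\}
\]
has $\nu(E)\ge Z_T/4$ for large $j$. A \emph{block} has law $\nu(\cdot\mid E)$.

Let $\phi\ge0$ satisfy $\sup\phi\le N$ and $\|b*\phi\|_\infty\le1/8$. Bound $e^{\mu_\gamma(\phi)}$ by $\prod(1+2\phi/N)$, expand the product and cut. As in Khas'minskii's lemma, the resulting geometric series gives $\int e^{\mu_\gamma(\phi)}d\nu\le4$. By Jensen's inequality,
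\begin{equation}\label{entropy}
\int\mu_\gamma(\phi)\,\nu(d\gamma\mid E)\le\log(16/Z_T).
\end{equation}
By time reversal, the same holds when $\phi$ is centered at the final point of the block.

\subsubsection*{The chain}
Let $L=\lceil(1+T)^{2/3}\rceil$. A \emph{connector} consists of $L_1$ short lines, of which the first $L_2$ have sign $+$ and the others have sign $-$. The labels $L_1$ and $L_2$ are independent and uniform on $\{L+1,\dots,2L\}$ and $\{1,\dots,L\}$.

Choose an integer $K$ with $K\eta/\sqrt M>\Lambda+3/\eta$. A \emph{chain} is the concatenation of the following independent pieces: $K$ short lines of sign $+$; then $J$ blocks, each followed by a connector; then $K$ short lines of sign $+$. It has $r\le2K+J(2L+1)$ lines. Its smooth energy is
\[
\mathcal I=\tau\sum_{i<l}\iint\varphi_\eps(x-x')\,\mu_{\gamma_i}(dx)\mu_{\gamma_l}(dx'),\qquad\eps\le M^{-1/2}.
\]
We bound the mean of $\mathcal I$ according to the type of the pair.

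\emph{Two short lines.} If $i$ short lines lie between them, their facing endpoints are at distance at least $i\eta/\sqrt M$. Since $b_M*b_M(x)\le Ce^{-c\sqrt M|x|}$, these pairs contribute at most $Cr$ in total.

\emph{A block and a short line.} Suppose that the first coordinates of the points $y_i$ are spaced by at least $\eta/\sqrt M$. Then \eqref{b2} gives
\begin{equation}\label{fast}
\sup_x\sum_i(b*b_M)(x-y_i)\le C\rho_M,\qquad\rho_M=M^{-1/2}\log M .
\end{equation}
Let $\phi$ be the mean potential created by all the short lines on one side of a block, seen from the corresponding endpoint of the block. These lines are independent of the block. The function $\phi$ is bounded uniformly in $j$, and $\|b*\phi\|_\infty\le C\rho_M$ by \eqref{fast}. Apply \eqref{entropy} to $\phi/(8C\rho_M)$. Each block then contributes at most $C\rho_M\log(16/Z_T)$.

\emph{Two blocks.} The displacement of a connector has density at most $CM^{d/2}L^{-2}$. To see this, couple the two signs by reflection. Raising $L_1$ by one raises the first coordinate by at least $\eta/\sqrt M$. Raising $L_2$ by one raises the second coordinate by at least as much, and leaves the first unchanged. So the connector without its first line ends in a given cube of side $2/(\eta\sqrt M)$ with probability at most $CL^{-2}$. The displacement of the first line has density at most $CM^{d/2}$ and is supported in such a cube.

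Each connector advances the first coordinate by an amount between $cL/\sqrt M$ and $CL/\sqrt M$, and blocks have $X_1\ge0$. Therefore, seen from the end of a given block, the densities of the starting points of all later blocks add up to at most $CM^{d/2}L^{-2}$. Each block contributes at most $CM^{d/2}(T+1)^2L^{-2}$.

Adding the three bounds, we can fix values of the labels for which
\begin{equation}\label{energy}
\mathbf E[\mathcal I]\le J\big(C\rho_M\log(1/Z_T)+C_M(1+T)^{2/3}\big)+CK .
\end{equation}
Here and below, $\mathbf E$ is the expectation for the chain with these labels.

\subsection{Step 6: return to the original Hamiltonian}

Let $x_-$ and $x_+$ be the ends of the chain. For each short line put
\[
Y_i=C_1\,\mu_{\gamma_i}\big(b(\cdot-x_-)+b(\cdot-x_+)\big),
\]
where $C_1=C_1(d,\kappa)$ is chosen below. Round each $Y_i$ up to a multiple of $1/(8r)$. Call the chain \emph{good} if the rounded values add up to at most $1/4$. By \eqref{fast}, $\mathbf E\sum Y_i\le C\rho_M$. So for large $M$ the chain is good with probability at least $1/2$.

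Let $\mathcal K$ be the product of the factors $1-\lambda$ over all coinciding pairs of vertices of the chain that are not interior to the same line. Given the positions of the junctions, the good event is a disjoint union of product events, whose number is bounded in $j$. The laws of the lines have bounded densities with respect to $\nu$.

By Lemma \ref{smooth} and dominated convergence in the junctions, $\mathbf E[\mathcal K;\text{good}]-\mathbf E[e^{-\mathcal I};\text{good}]$ is therefore negligible. This is uniform over the finitely many values of the labels. Jensen's inequality gives $\mathbf E[e^{-\mathcal I};\text{good}]\ge\frac12e^{-2\mathbf E[\mathcal I]}$. The bound \eqref{energy} does not depend on $\eps$, so for large $j$
\begin{equation}\label{hard}
-\log\mathbf E[\mathcal K;\text{good}]\le J\big(C\rho_M\log(1/Z_T)+C_M(1+T)^{2/3}\big)+CK .
\end{equation}
This holds for all $\lambda\le1$.

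We now join $n$ good chains by independent \emph{links} of law $\nu(\cdot\mid E_1^+)$. By the choice of $K$, a chain protrudes beyond its ends by at most $1/(\eta\sqrt M)$ in the first coordinate. A link advances by at least $\eta$. So, for large $M$, distinct chains are disjoint.

A link has diameter at most $1/\eta$. Hence it cannot meet another link or a block. It can meet only the short lines and junctions of the two adjacent chains. Its mean number of visits to a site is at most $Cu\,b(x)$, where $x$ is the position of the site relative to either end of the link. Choose $C_1$ to be this constant $C$. Then, whatever the two good chains, the repulsion factor of the link has mean at least $1-\frac14-\frac14-o(1)\ge\frac13$.

Every walk obtained has at least $nJTN$ vertices. It arises in at most $(CN)^{n(r+1)}$ ways, because the length of each line lies in a window of $CN$ integers. The total weight available is at least $NZ_T/4$ for a block, $N/(8M)$ for a short line and $N/8$ for a link. Each junction carries a factor $z\ge1/2$. The powers of $N$ cancel, and for fixed large $j$ we get
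\[
\sum_{k\ge nJTN}z^kc_{k-1}\ge e^{o(n)}\Big(Z_T^{\,J}\,(CM)^{-(r+1)}\,\mathbf E[\mathcal K;\text{good}]\Big)^n .
\]
As $n\to\infty$, the left side is $e^{-nJT\Psi_j+o(n)}$. Together with \eqref{hard}, this gives
\[
T\limsup_j\Psi_j\le(1+C\rho_M)\log\frac1{Z_T}+C_M(1+T)^{2/3}+\frac{C_MK}J .
\]
Let $J\to\infty$, and choose $M$ with $C\rho_M\le\rho$. This proves \eqref{up} and completes the proof of Theorem \ref{tech}. \qed

\section{Appendix}

\subsection{Evaluation of the counterterm}

We prove Corollary \ref{corDJ}(a) and Corollary \ref{corSAW} by expanding $\Theta$. In the second case, $\hat D(\xi/\sigma)$ converges, locally uniformly and in $L^2$, to the characteristic function of a uniform law.

Let $d=2$. For the simple random walk, $g=2\lambda$ and $S_m(0)=\pi^{-1}\log(8/m)-1+o(1)$. For range $R$, use
\[
S_m(0)=(2\pi)^{-2}\int\frac{\hat D^2}{1+m-\hat D}\,d\xi .
\]
Subtract $(m+\sigma^2\xi\cdot\xi/2)^{-1}$ from the integrand on $\{\sigma|\xi|\le1\}$; the remainder is bounded there. This gives $\sigma^2S_m(0)=(2\pi)^{-1}\log(1/m)+\mathrm{const}+o(1)$. We conclude with $m_g=\sigma^{-2}$ and $V/\sigma^2=12+O(R^{-2})$.

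Let $d=3$ and $m=g^2$. By \eqref{res}, $(S_0-S_m)(\ell_mx)/u_m$ converges uniformly. Hence, up to terms $(\mathrm{const}+o(1))g^2$,
\[
\Theta=\lambda S_0(0)-\lambda^2\sum_{|p|\le\ell_m}S_0(p)^3 .
\]
Let $\Gamma$ be the inverse Fourier transform of $2\psi(\xi)/(\xi\cdot\xi)$, where $\psi$ is a smooth cutoff of small support that equals $1$ near $0$. The function $\Gamma$ is smooth. At infinity it equals $(2\pi)^{-1}(y\cdot y)^{-1/2}$, up to a rapidly decreasing term.

By Parseval's identity, $\sigma^3S_0(\sigma y)-\Gamma(y)$ is square summable for fixed $D$, and it converges in $L^2$ as $R\to\infty$. Both terms are $O(1/(1+|y|))$. So the difference of their cubes contributes a convergent constant, and
\[
\lambda^2\sum_{|p|\le\ell_m}S_0(p)^3=g^2\Big(\frac1{2\pi^2}\log\frac1g+\mathrm{const}+o(1)\Big).
\]
Finally, $g^2=27\lambda^2$ for the simple random walk, and $g^2=1728\,V^{-2}(1+O(R^{-2}))$ for range $R$. \qed

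\subsection{Proof of Corollary \ref{corDJ}(b)}

By the local limit theorem there is a constant $c_D$ such that
\begin{align*}
S_m(0)&=\frac{\log(1/m)}{2\pi\sigma^2}+c_D+o(1),\\
\frac{EJ_n}n&=\frac{\log n+\gamma_E-1}{2\pi\sigma^2}+c_D+o(1).
\end{align*}
Let $Y_n=2\pi\sigma^2(EJ_n-J_n)/n-\log t_n$. For $v>0$, apply \eqref{limit} and \eqref{finite} with $1-\lambda=\exp(-2\pi\sigma^2vt_n/n)$. This gives
\[
\lim_{n\to\infty}\frac1{t_n}\log E\big[e^{vt_nY_n}\big]=v\big(\log(2\pi v)+\gamma_E-1-2\pi\tilde f_2\big).
\]
The right side is smooth and strictly convex on $(0,\infty)$. Its derivative equals $y$ at
\[
v_y=(2\pi)^{-1}e^{\,y-\gamma_E+2\pi\tilde f_2},
\]
and its Legendre transform at $y$ equals $v_y$. Chernoff's inequality gives the upper bound.

For $y'>y$, the variable $Y_n$ converges in probability to $y'$ under the measure tilted with $v_{y'}$. Undoing the tilt and letting $y'\downarrow y$ gives the lower bound. \qed

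\end{document}
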